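# Lie's second theorem for locally convex Lie groupoids from one short-time ODE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaltut proved that a morphism from the Lie algebroid of a source-simply connected locally convex Lie groupoid to that of a Banach–Lie groupoid integrates uniquely. We give a short proof. Its only analytic input is short-time existence, with smooth parameters, for one ordinary differential equation. It needs no Frobenius theorem, holonomy, algebroid homotopies, smoothing theorem or uniqueness theorem for ODEs. The same proof shows that Lie's second theorem holds for a locally convex target if and only if this one equation can be solved.

## 1. Introduction

We give a new proof of the following theorem.

**Theorem A** (Shaltut [S1, Theorem 4.7]). *Let $G\rightrightarrows M$ be a locally convex Lie groupoid with connected, simply connected source fibres, and let $H\rightrightarrows N$ be a Banach–Lie groupoid. For every Lie algebroid morphism $\Phi\colon\operatorname{Lie}(G)\to\operatorname{Lie}(H)$ over a smooth map $f\colon M\to N$, there is a unique smooth groupoid morphism $F\colon G\to H$ over $f$ with $\operatorname{Lie}(F)=\Phi$.*

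In [S1] the source fibres are also assumed to be Hausdorff. We shall not use this assumption.

### Previous proofs

In finite dimensions the theorem is due to Mackenzie and Xu [MX, Appendix]. The shortest proof I know in that case is by Moerdijk and Mrčun [MM, Proposition 3.5]. They integrate a flat partial connection by the Frobenius theorem, show that the leaves cover the source fibres, and obtain smoothness from holonomy. Transferring that proof to Theorem A would require foliation theory on locally convex manifolds, starting from a Frobenius theorem such as Hiltunen's [Hi].

The only proof of Theorem A that I know of is the one in [S1], which follows the path method of Crainic and Fernandes [CF]. Local versions are proved by related methods in [CMS] for finite-dimensional groupoids and in [S2] for Banach groupoids. For Lie groups, Milnor [Mi] proved the theorem for all regular targets; see also Kriegl and Michor [KM].

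### What is new

Let $B=\operatorname{Lie}(H)$, with anchor $\rho$, and let $t$ be the target map. We use the Banach hypothesis only to verify the following existence property.

> **(E)** Let $I\ni0$ be an open interval, $Q$ an open subset of a locally convex space, and $q_0\in Q$. Let $b\colon I\times Q\to B$ be a smooth map over $\gamma\colon I\times Q\to N$ with $\rho\circ b=\partial_r\gamma$, where $r$ is the coordinate on $I$. Then, after shrinking $I$ about $0$ and $Q$ about $q_0$, there is a smooth map $k\colon I\times Q\to H$ with
> $$t\circ k=\gamma,\qquad \partial_rk=b\,k,\qquad k(0,q)=1_{\gamma(0,q)}.$$

**Theorem B.** *A locally convex Lie groupoid $H$ satisfies the conclusion of Theorem A, for all $G$ and $\Phi$ as there, if and only if it has property (E). Property (E) holds whenever the fibres of $\operatorname{Lie}(H)$ are Banach spaces, over any locally convex base.*

Theorem B contains both Theorem A and Milnor's theorem. To my knowledge it is new, and the extra generality adds nothing to the length of the proof of Theorem A.

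The main simplification is that the right translates of a single solution $k$ give the whole flow of the equation. So the explicit map $(p,c)\mapsto(p,k(p)c)$ straightens that flow, and a vector field commuting with the flow becomes independent of time. This replaces both the Frobenius theorem and the variational equation.

| Task | [S1] | [MM], finite dimensions | Here |
|---|---|---|---|
| Solve along paths | On all of $[0,1]$: norm estimates, subdivision, gluing, and a second ODE in the base (Lemmas 1.1, 4.4) | Frobenius theorem | One short-time ODE |
| Solve in the other directions | Structure functions and a variational ODE (Lemma 4.2, Proposition 4.5) | Frobenius theorem | Right translation |
| Extend over a source fibre | Smoothing of homotopies [W] | Leaves are coverings | Germs form a covering |
| Prove $F$ smooth | Smooth families of long paths (Lemma 4.6) | Holonomy | One algebraic identity |
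| Prove $\operatorname{Lie}(F)=\Phi$ | A further variational computation | Immediate | Immediate |

Several ideas are borrowed. The flat connection and the use of coverings come from [MX, MM], and [MX] also proves smoothness first near the units. Integration along rays is classical and is used for groupoids in [CMS]. Trivializing a bundle by parallel transport is the familiar temporal gauge. For Lie groups, the principle that solvability of the evolution equation can replace the Frobenius theorem is found in [Mi, KM]. We use no result from any of these papers or from [S1].

## 2. Conventions

We use Bastiani calculus on manifolds modelled on Hausdorff locally convex spaces [GN]. A submersion is a map that is a projection in suitable charts, so fibre products along submersions are manifolds. A map with zero derivative is locally constant. Besides elementary calculus, we quote two standard theorems.

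**(ODE)** [AS, Theorem C, in the arXiv numbering]. Let $I\ni0$ be an open interval, $Q$ open in a locally convex space, $Z$ open in a Banach space $\mathsf Z$, and $\varphi\colon I\times Q\times Z\to\mathsf Z$ smooth. Near any given point $(0,q_0,z_0)$ there is a smooth $Z$-valued map $z(r,q,\zeta)$ with $\partial_rz=\varphi(r,q,z)$ and $z(0,q,\zeta)=\zeta$.

**(Cov)** A covering of a connected, simply connected, locally path-connected space has a continuous section through each of its points.

### Groupoids

A Lie groupoid has smooth structure maps, and its source $s$ and target $t$ are submersions. The arrow manifold need not be Hausdorff. Put $G_x=s^{-1}(x)$ and $G^x=t^{-1}(x)$. Right translation $R_g\colon G_{t(g)}\to G_{s(g)}$ is a diffeomorphism, and we write $vg$ for $TR_g(v)$.

The algebroid $A=\operatorname{Lie}(G)$ has fibres $A_x=T_{1_x}G_x$ and anchor $\rho=Tt|_A$. A local section $\xi$ gives the vector field $\vec\xi(g)=\xi(t(g))\,g$. The bracket is defined by $[\vec\xi,\vec\eta]=\overrightarrow{[\xi,\eta]}$. Every element of $A$ is a value of a local section, for instance one that is constant in a trivialization.

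The Maurer–Cartan form is the smooth bundle map
$$\omega\colon\ker Ts\to A,\qquad \omega(v)=vg^{-1}\quad(v\in T_gG_{s(g)}).$$
It satisfies $\rho\circ\omega=Tt$ and $\omega\circ TR_g=\omega$.

### Forms and morphisms

A local 1-form on $A$ is a smooth, fibrewise linear function $\beta$ on $A|_U$, for some open $U\subseteq M$. Its differential is
$$d\beta(\xi,\eta)=(\rho\xi).\beta(\eta)-(\rho\eta).\beta(\xi)-\beta([\xi,\eta]).\tag{1}$$
For a tangent bundle this is the ordinary exterior derivative. Since $\omega(\vec\xi)=\xi\circ t$ and $\vec\xi$ is $t$-related to $\rho\xi$, on $G_x\cap t^{-1}(U)$ we have
$$d(\omega^*\beta)(\vec\xi,\vec\eta)=d\beta(\xi,\eta)\circ t.\tag{2}$$
The left side is an ordinary 2-form evaluated on two vector fields. Evaluating at $1_x$ therefore shows that $d\beta(\xi,\eta)(x)$ depends only on $\xi(x)$ and $\eta(x)$. So $d\beta$ can be pulled back by bundle maps.

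A smooth bundle map $\Phi\colon A\to B$ over $f$ is a *morphism* if
$$\rho\circ\Phi=Tf\circ\rho\qquad\text{and}\qquad d(\Phi^*\beta)=\Phi^*d\beta\quad\text{for all local 1-forms }\beta.\tag{3}$$
The first-order morphisms of [S1, Definition 3.2] commute with $d$ on local forms of every degree, so they satisfy (3). Indeed, degree $1$ is the second condition, and degree $0$ gives the first by the Hahn–Banach theorem. By Hahn–Banach again, the statements above also hold for 1-forms with values in a locally convex space.

Morphisms compose, and tangent maps are morphisms. By (2), $\omega\colon TG_x\to A$ is a morphism over $t$.

## 3. Primitives

Let $H\rightrightarrows N$ be a locally convex Lie groupoid with algebroid $B$. Every arrow has a *target chart*: an open neighbourhood identified with $U\times Z$ so that $t$ is the first projection. Here $U$ is open in $N$ and $Z$ is open in a locally convex space $\mathsf Z$. Right translation preserves $t$, so in such a chart
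$$b\cdot(y,z)=\bigl(\rho b,\;K_z(b)\bigr)\qquad(b\in B_y),\tag{4}$$
where $K_z(b)\in\mathsf Z$ is smooth in $(z,b)$ and linear in $b$. Thus each $K_z$ is a $\mathsf Z$-valued 1-form on $B|_U$.

**Lemma 1.** *If the fibres of $B$ are Banach spaces, then (E) holds.*

*Proof.* Put $y=\gamma(0,q_0)$ and take a target chart at $1_y$. Inversion identifies $\mathsf Z\cong T_{1_y}H^y$ with $B_y$, so $\mathsf Z$ is a Banach space. Near $(0,q_0)$, look for $k$ in the form $(\gamma,z)$. By (4), the first component of $\partial_rk=bk$ is the hypothesis $\partial_r\gamma=\rho\circ b$. The second is
$$\partial_rz=K_z\bigl(b(r,q)\bigr).$$
The initial value is the $Z$-coordinate of $1_{\gamma(0,q)}$, which is smooth in $q$. Apply (ODE). ∎

No Banach space occurs in the rest of the proof.

Let $X$ be a manifold and $\theta\colon TX\to B$ a morphism over $\gamma\colon X\to N$. A *primitive* of $\theta$ is a smooth map $u\colon X\to H$ with
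$$t\circ u=\gamma,\qquad Tu(v)=\theta(v)\,u(p)\quad(v\in T_pX).$$
For a primitive $u$, the map $s\circ u$ has zero derivative and so is locally constant. If $j\colon X'\to X$ is smooth, then $u\circ j$ is a primitive of $\theta\circ Tj$.

**Lemma 2.** *Let $X$ be connected and let $u\colon X\to H_y$ be a primitive of $\theta$. The primitives of $\theta$ are exactly the maps $uc$ with $c\in H^y$ constant. In particular, two primitives that agree at one point are equal.*

*Proof.* Every smooth $u'$ with $t\circ u'=\gamma$ equals $uc$ for the smooth map $c=u^{-1}u'\colon X\to H^y$. The product rule for the multiplication $H_y\times H^y\to H$ gives
$$Tu'(v)=\theta(v)\,u'(p)+u(p)\,Tc(v).$$
Left translation by $u(p)$ is a diffeomorphism $H^y\to H^{\gamma(p)}$. So $u'$ is a primitive if and only if $Tc=0$. ∎

Consider the manifold
$$P=\{(p,h)\in X\times H:\ \gamma(p)=t(h)\}.$$
Since $\rho\circ\theta=T\gamma$, a vector field $Y$ on $X$ lifts to a vector field on $P$:
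$$\widehat Y(p,h)=\bigl(Y(p),\ \theta(Y(p))\,h\bigr).$$

**Lemma 3.** *If $[Y,Y']=0$, then $[\widehat Y,\widehat{Y'}]=0$.*

*Proof.* Work in a target chart. For $b,b'$ in the same fibre of $B|_U$, let $L_z(b,b')$ be the value at $z$ of the Lie bracket of the vector fields $z\mapsto K_z(b)$ and $z\mapsto K_z(b')$ on $Z$.

By (4), $\vec\xi=(\rho\xi,K_z(\xi))$ for local sections $\xi$ of $B$. The $Z$-component of $[\vec\xi,\vec\eta]=\overrightarrow{[\xi,\eta]}$ therefore reads
$$(\rho\xi).K_z(\eta)-(\rho\eta).K_z(\xi)+L_z(\xi,\eta)=K_z([\xi,\eta]),$$
where $z$ is held fixed in the first two terms. By (1), this says $dK_z+L_z=0$.

The chart identifies an open subset of $P$ with $\gamma^{-1}(U)\times Z$, and there $\widehat Y=(Y,K_z(\theta Y))$. The first component of $[\widehat Y,\widehat{Y'}]$ is $[Y,Y']=0$. The second is
$$Y.K_z(\theta Y')-Y'.K_z(\theta Y)+L_z(\theta Y,\theta Y')=\bigl(d(\theta^*K_z)+\theta^*L_z\bigr)(Y,Y').$$
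By (3), the form on the right is $\theta^*(dK_z+L_z)=0$. ∎

The next lemma is the key step. Let $I\ni0$ be an open interval and let $V$ be open in a locally convex space $\mathsf V$. On $I\times V$ we have the commuting constant vector fields $\partial_r$ and $\partial_w$, for $w\in\mathsf V$.

**Lemma 4.** *Let $X=I\times V$, and let $k\colon X\to H_y$ be smooth with $t\circ k=\gamma$. Suppose that $\partial_rk=\theta(\partial_r)k$ on $X$, and that $\partial_wk=\theta(\partial_w)k$ on $\{0\}\times V$ for all $w$. Then $k$ is a primitive of $\theta$.*

*Proof.* The map
$$\Psi\colon X\times H^y\to P,\qquad\Psi(p,c)=(p,\,k(p)c),$$
is a diffeomorphism, with inverse $(p,h)\mapsto(p,k(p)^{-1}h)$. For a vector field $Y$ on $X$,
$$T\Psi(Y(p),0_c)=\bigl(Y(p),\,Tk(Y(p))\,c\bigr),\qquad \widehat Y(\Psi(p,c))=\bigl(Y(p),\,\theta(Y(p))\,k(p)\,c\bigr).$$
Hence, for every $(p,c)$,
$$\Psi^*\widehat Y=(Y,0)\ \text{ at }(p,c)\quad\Longleftrightarrow\quad Tk(Y(p))=\theta(Y(p))\,k(p).\tag{5}$$

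By (5), $\Psi^*\widehat{\partial_r}=(\partial_r,0)$ everywhere. By Lemma 3, the field $\Psi^*\widehat{\partial_w}$ commutes with $(\partial_r,0)$. In product charts, bracketing with $(\partial_r,0)$ is differentiation in $r$, so $\Psi^*\widehat{\partial_w}$ is independent of $r$. By (5) it equals $(\partial_w,0)$ at $r=0$, and therefore everywhere. Applying (5) once more gives $\partial_wk=\theta(\partial_w)k$ on all of $X$. ∎

## 4. Integration of morphisms

Assume that $H$ has property (E), and let $G$, $\Phi$ and $f$ be as in Theorem A. For $x\in M$ put
$$\theta_x=\Phi\circ\omega\colon TG_x\to B.$$
This is a morphism over $f\circ t$, and
$$\theta_{s(g)}\circ TR_g=\theta_{t(g)}.\tag{6}$$
We shall define $F$ on $G_x$ as the primitive of $\theta_x$ that sends $1_x$ to $1_{f(x)}$.

**Step 1: a smooth family of primitives near a unit.** Fix $x_0\in M$. Take a submersion chart for $s$ at $1_{x_0}$ and subtract the fibre coordinate of the unit section. This gives a diffeomorphism $\chi$ from $O\times V$ onto an open neighbourhood of $1_{x_0}$, with
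$$s(\chi(x,v))=x,\qquad\chi(x,0)=1_x.$$
Here $O$ is a chart domain about $x_0$, and $V$ is a convex symmetric open neighbourhood of $0$ in a locally convex space. For $|r|<1$ put
$$m_x(r,v)=\chi(x,rv),\qquad b(r,x,v)=\Phi\bigl(\omega(\partial_rm_x(r,v))\bigr).$$
The map $b$ is smooth, lies over $\gamma(r,x,v)=f(t(m_x(r,v)))$, and satisfies $\rho\circ b=\partial_r\gamma$. Shrinking $O$ and $V$, with $V$ still convex and symmetric, we obtain from (E) an open interval $0\in I\subseteq(-1,1)$ and a smooth map $k\colon I\times O\times V\to H$ with
$$t\circ k=\gamma,\qquad\partial_rk=bk,\qquad k(0,x,v)=1_{f(x)}.$$

Fix $x\in O$ and write $k_x=k(\cdot,x,\cdot)$. Since $Ts(\partial_rk)=0$, the map $k_x$ takes values in $H_{f(x)}$. Both $k_x$ and $m_x$ are constant on $\{0\}\times V$. Lemma 4 therefore applies and shows that $k_x$ is a primitive of $\theta_x\circ Tm_x$.

Choose $\varepsilon>0$ in $I$. On the open set $W=\chi(O\times\varepsilon V)$, define a smooth map $u$ by
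$$u(\chi(x,\varepsilon v))=k(\varepsilon,x,v).$$
Since $m_x(\varepsilon,\cdot)$ is a diffeomorphism from $V$ onto $W\cap G_x$, the restriction of $u$ to this connected slice is a primitive of $\theta_x$. Finally $b(r,x,0)=0$, so $k(r,x,0)$ is constant in $r$, and $u(1_x)=1_{f(x)}$.

**Step 2: definition of $F$.** Let $g\in G_x$. Step 1 gives a primitive of $\theta_{t(g)}$ near $1_{t(g)}$. By (6), composing it with $R_{g^{-1}}$ gives a primitive $u_g$ of $\theta_x$ on a connected open neighbourhood $D$ of $g$ in $G_x$. By Lemma 2, every germ of a primitive at a point of $D$ is the germ of $u_gc$ for exactly one constant $c$.

So the space of germs of primitives of $\theta_x$, with its sheaf topology, restricts over $D$ to a disjoint union of copies of $D$. It is thus a covering of $G_x$. By (Cov), every germ extends to a primitive on all of $G_x$. Define $F|_{G_x}$ to be the primitive with $F(1_x)=1_{f(x)}$, which is unique by Lemma 2. Then $t\circ F=f\circ t$ and $s\circ F=f\circ s$.

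**Step 3: $F$ is multiplicative.** Fix $g\in G$. By (6) and Lemma 2, the maps
$$g'\mapsto F(g'g)\qquad\text{and}\qquad g'\mapsto F(g')F(g)$$
are primitives of $\theta_{t(g)}$ on $G_{t(g)}$. They agree at $1_{t(g)}$, so they are equal.

**Step 4: $F$ is smooth.** Let $S$ be the open set of arrows that have a neighbourhood in $G$ on which $F$ is smooth. For $u$ and $W$ as in Step 1, Lemma 2 gives $F=u$ on each slice of $W$. So $S$ contains all units. As $G_x$ is connected, it suffices to show that $S\cap G_x$ is closed in $G_x$.

Let $g_0$ lie in its closure. The map $g\mapsto g_0g^{-1}$ is continuous on $G_x$ and sends $g_0$ to a unit. So there is $g_1\in S\cap G_x$ with $g_0g_1^{-1}\in S$. Choose a smooth local section $\sigma$ of $s$ with $\sigma(x)=g_1$. For $g$ near $g_0$ in $G$, Step 3 gives
$$F(g)=F\bigl(g\,\sigma(s(g))^{-1}\bigr)\;F\bigl(\sigma(s(g))\bigr).$$
The two arguments on the right are smooth in $g$, and at $g=g_0$ both lie in $S$. Hence $g_0\in S$.

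**Step 5: derivative and uniqueness.** At $1_x$, the equation of a primitive says $TF(a)=\Phi(a)$ for all $a\in A_x$. Thus $\operatorname{Lie}(F)=\Phi$.

Let $F'$ be any smooth groupoid morphism over $f$ with $\operatorname{Lie}(F')=\Phi$. Differentiating $F'(g'g)=F'(g')F'(g)$ at $g'=1_{t(g)}$ gives
$$TF'(ag)=\Phi(a)\,F'(g)\qquad(a\in A_{t(g)}).\tag{7}$$
So $F'|_{G_x}$ is a primitive of $\theta_x$ with $F'(1_x)=1_{f(x)}$. By Lemma 2, $F'=F$.

Together with Lemma 1, this proves Theorem A, and all of Theorem B except the necessity of (E). ∎

## 5. Complements

This section is not needed for Theorem A.

**Necessity of (E).** Suppose that $H$ satisfies the conclusion of Theorem A for all $G$ and $\Phi$, and let $b$ and $\gamma$ be as in (E). Let $G=I\times I\times Q$ be the groupoid over $I\times Q$ in which $(r,r',q)$ is the unique arrow from $(r',q)$ to $(r,q)$. Its source fibres are intervals, and its algebroid is the line bundle spanned by $\partial_r$.

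Define $\Phi$ over $\gamma$ by $\Phi(\partial_r)=b$. It preserves anchors by hypothesis. Alternating forms of degree at least $2$ vanish on a line bundle, so $\Phi$ is a morphism, also in the sense of [S1]. Let $F$ integrate it. By (7), the map $k(r,q)=F(r,0,q)$ satisfies the equations in (E). This completes the proof of Theorem B. ∎

So the one analytic input of the proof is itself a special case of the conclusion.

**Non-Banach targets.** Lemma 1 applies, for example, to the action groupoid of a Banach–Lie group acting smoothly on an arbitrary locally convex manifold.

Property (E) also holds for every Lie group $H$ that is regular in Milnor's sense. Regularity means that $k'=bk$, $k(0)=1$, has a smooth solution for each $b\in C^\infty([0,1],\operatorname{Lie}(H))$, and that $\operatorname{evol}(b)=k(1)$ depends smoothly on $b$. Given $b$ as in (E), put
$$k(r,q)=\operatorname{evol}\bigl(\tau\mapsto r\,b(r\tau,q)\bigr).$$
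This map is smooth by the exponential law [AS, Theorem A], and rescaling time shows that it satisfies the equations in (E). Hence Theorem B also recovers Milnor's theorem.
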